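# Trapping times of the Ising $p$-spin disordered model with a finite number of spins: the exponent is one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distribution of trapping times of the fully connected Ising $p$-spin model with Metropolis dynamics, for every $p\ge3$ and every finite $N>p$. After a quench to low temperature, the sample-averaged distribution decays as $\tau^{-(1+x)}$ with $x=1+O(T)$, and not with the exponent $x=T/T_c$ of Bouchaud's trap model. We obtain its amplitude and the first correction to the exponent, and we show that the ageing function decays logarithmically. An exponent proportional to $T$ reappears when only first visits to the minima are counted. In equilibrium we prove an inequality valid at all $N$ and $T$. It gives $x\to1$ for $N\to\infty$ as well, provided $T\ll N^{-1-p/2}$.

## Introduction

Random energy landscapes give a common language to glasses, hard optimisation problems and models of evolution. At low temperature, motion in such a landscape is intermittent: long stays near a minimum alternate with short activated passages. The statistics of these stays is the usual test of whether the dynamics reduces to a trap model.

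In mean-field models, activation can only be observed if the number of spins $N$ is finite. Stariolo and Cugliandolo [1] therefore simulated the Ising 3-spin model with $N=20$ and identified traps by means of persistent configurations. They found algebraic distributions of trapping times with exponents close to one, far above the trap model values. Here we compute this distribution, for their definition of a trap and for a large class of others. The value one turns out to be the exact low temperature exponent, and its origin is the repeated crossing of the same barriers.

We first recall the model and the relevant earlier work. We then specify what we call a trap, state the low temperature laws and prove them. A bound that holds at arbitrary size and temperature comes next. We close with a comparison to the published simulations and with the questions that remain open.

## The $p$-spin model

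The energy of $N$ spins $S_i=\pm1$ is [3]

$$H(S)=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}S_{i_1}\cdots S_{i_p}.\tag{1}$$

The $M=\binom Np$ couplings are independent centred Gaussian variables of variance $\sigma_J^2=p!/(2N^{p-1})$, and we take $N>p\ge3$. In one step, a uniformly chosen spin $i$ is flipped with probability $\min(1,e^{-\beta\Delta_i})$, where $\beta=1/T$ and $\Delta_i$ is the energy change. Times are counted in steps and the initial configuration is uniformly random. We write $\mathbb P$ and $\mathbb E$ for averages over runs in one sample, and $[\dots]$ for the average over samples.

Energy differences are linear forms in the vector $J\in\mathbb R^M$ of couplings. The hyperplanes on which two levels cross cut $\mathbb R^M$ into finitely many open cones, which we call *chambers*. The ordering of the levels is fixed within a chamber.

### Infinite size behaviour

For $N\to\infty$ the model has a dynamic transition and, at a lower temperature, a static one [4]. Its spherical version ages without activation on times that do not grow with $N$ [5]. On exponentially long times, trap model ageing has been proved for the Metropolis dynamics of the Random Energy Model (REM) [6,7]. It has also been proved for the $p$-spin model with rates that depend only on the departing configuration [8]. These theorems do not cover the Metropolis dynamics of (1).

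### Finite size behaviour

For $p=3$ and $N=20$, Ref. [1] reported $x\simeq0.91$, $1.13$ and $1.33$ at $T=0.1$, $0.2$ and $0.3$, together with a logarithmic decay of correlations. Ref. [2] defined traps through local minima and imposed a constraint on the overlap $q$ between consecutive ones. At $T=0.2$ it found $x=1.19$, $0.93$ and $0.64$ for $q<1$, $q<0.5$ and $q=0$. Only the last value matched one of the models it was compared with.

Returns to previously visited states are known to hide trap model behaviour in simulations of the REM [9,10] and of small liquids [11].

### Trap models (TM)

In the TM [12,13] every jump leads to a fresh trap of exponentially distributed depth. The trapping times then have density

$$\phi(\tau)\propto\tau^{-(1+x)},\qquad x=T/T_c.\tag{2}$$

With Gaussian depths the exponent drifts with the time scale, and it reaches one at equilibration [14,15].

A different mechanism is familiar from the theory of $1/f$ noise [16] and of logarithmic relaxation [17]. Consider independent two-level systems whose barriers have a smooth density $\rho$. A fraction $T\rho\,d\ln\tau$ of them has a lifetime close to $\tau$, and each of these flips about $t/\tau$ times in a time $t$. This suggests $x=1$. Our results establish this idea for the interacting model (1), whose barriers are nested and correlated and whose dynamics is out of equilibrium.

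## Results

### Trap modelling

A *trap rule* keeps a memory that takes finitely many values. The initial memory is a function of the initial configuration. After each step the memory is updated as a function of its old value and of the old and new configurations. These functions may depend on the chamber but not on $T$.

Some values of the memory are *flagged*. Whenever one of them occurs, a trap ends and the next one begins. The pair formed by the configuration and the memory is a finite Markov chain $Z_n$. Three examples will be used.

* **Rule P.** A configuration is recorded when it has persisted for $\delta\ge1$ steps. A flag is raised if it differs from the previously recorded one. This is the definition of Ref. [1], with both ends of each trap delayed by $\delta$. The lower cut-off on durations used there has no effect on long traps.
* **Rule M.** Every local minimum that is visited is recorded. A flag is raised if it differs from the previously recorded one.
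* **Rule F.** A flag is raised only at the first visit to each local minimum. The memory holds the set of minima already visited.

Selecting minima by steepest descent and by overlap, as in Ref. [2], also gives a trap rule.

Let $t_1<t_2<\dots$ be the flag times. Put $t_0=-1$ and $\tau_k=t_k-t_{k-1}$. The histogram pooled over samples is described by

$$n(\tau,t)=\big[\mathbb E\,\#\{k\ge1:\ t_k\le t,\ \tau_k>\tau\}\big].\tag{3}$$

Let $R_j\in\{0,1,\dots,\infty\}$ be the number of steps from time $j$ to the first flag at or after $j$. The ageing function of the TM, averaged over the waiting time, is

$$\Pi(\tau,t)=\frac1t\sum_{0\le j<t}\big[\mathbb P(R_j>\tau)\big].\tag{4}$$

The activated regime at fixed $N$ is the limit

$$T\to0,\qquad T\ln\tau\to a>0,\qquad T\ln t\to b>0.\tag{5}$$

### Distribution of trapping times

**Theorem 1.** *For every trap rule there are a finite set $\mathcal E$ and a function $\rho(a,b)\ge0$ with the following properties. In the limit (5) with $a/b\notin\mathcal E$, and for every fixed $u>1$,*

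$$\Pi(\tau,t)-\Pi(u\tau,t)=T\rho(a,b)\ln u+o(T).\tag{6}$$

*If moreover $a<b$, then*

$$n(\tau,t)=\big(\rho(a,b)+o(1)\big)\,T\,\frac t\tau.\tag{7}$$

*The function $\rho(\cdot,b)$ is the density on $a>0$ of the limit law of $T\ln R$, with $R$ measured at a random time of order $t$.*

We show below that $\rho>0$ for rules P and M. Then $n(u\tau,t)/n(\tau,t)\to1/u$, which is the law $\phi(\tau)\propto\tau^{-2}$. Taking logarithms in (7), the exponent measured between two scales $a_1<a_2<b$ is

$$x=-\frac{\ln n(\tau_2,t)-\ln n(\tau_1,t)}{\ln\tau_2-\ln\tau_1}
=1-T\,\frac{\ln\rho(a_2,b)-\ln\rho(a_1,b)}{a_2-a_1}+o(T).\tag{8}$$

The disagreement with the TM is large. There, $n$ is of order $(t/\tau)^{T/T_c}$ and stays bounded in the limit (5). Here it grows as $Te^{\beta(b-a)}$.

### The average over the couplings

Let $\zeta_t$ be an independent time with $\mathbb P(\zeta_t\ge j)=e^{-j/t}$ for integer $j\ge0$, and put $\kappa=e^{1/t}-1$. For a finite chain with transition matrix $W$, the matrix-forest theorem [18] states that

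$$\mathbb P_z(Z_{\zeta_t}=z')=\kappa\,(\kappa+1-W)^{-1}_{zz'}
=\frac{\sum_{f:\,z\to z'}w(f)\,\kappa^{k(f)}}{\sum_fw(f)\,\kappa^{k(f)}}.\tag{9}$$

The sums run over spanning forests of the state space in which every tree is directed towards its root. Here $k(f)$ is the number of roots and $w(f)$ is the product of $W$ over the edges. In the numerator, $z$ must belong to a tree rooted at $z'$.

Formulae of this kind underlie the Freidlin–Wentzell theory [19], which gives the exponential order of the time scales in one sample. We need their distribution over samples, resolved to within factors of order one.

**Lemma.** *Let $\mu(t)$ and $\psi(\tau)$ be probabilities of the form (9), each for the chain $Z$ or for $Z$ with a fixed set of states made absorbing. In the limit (5), with $a/b$ outside a finite set, and for every $u>0$,*

$$\beta\,\big[\mu(t)\,\big(\psi(u\tau)-\psi(\tau)\big)\big]\longrightarrow c(a,b)\ln u,\tag{10}$$

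*with $c(a,b)$ given by (13) below.*

*Proof.* Put $a_T=T\ln\tau$, $b_T=T\ln t$ and $\varepsilon=T^{3/4}$. We call a quantity *negligible* if it is smaller than every power of $T$.

*(i) The weights.* In a chamber, a non-zero off-diagonal entry of $W$ is $1/N$, or $e^{-\beta\Delta_i}/N$ with $\Delta_i>0$, or the rejection probability $N^{-1}\sum_{i:\Delta_i>0}(1-e^{-\beta\Delta_i})$. A forest of non-zero weight in $\psi(\tau)$ therefore has weight

$$c_f\,e^{-\beta U_f},\qquad U_f=V_f(J)+k(f)\,a_T,\tag{11}$$

where $V_f$ is linear in $J$. The same holds for $\mu$ with $b_T$ in place of $a_T$.

If $|\Delta_i|>T^2$ for all flips of all configurations, then $T^K\le c_f\le K$ for a constant $K$ and small $T$. If all $|\Delta_i|>\varepsilon$, then $c_f$ equals a constant $c_f^0>0$ up to a negligible error.

*(ii) The crossings.* Let $\Lambda$ be the finite set of non-zero forms

$$\lambda=\frac{V_f-V_{f'}}{k(f')-k(f)},\qquad k(f)\ne k(f'),$$

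collected over both chains and all chambers. Let $\Lambda_0$ contain the non-zero forms $V_f-V_{f'}$ with $k(f)=k(f')$, together with the forms that define the chamber walls. In $\psi$, a difference $U_f-U_{f'}$ is thus of one of two kinds. It is either a non-zero integer multiple of $\lambda-a_T$ with $\lambda\in\Lambda\cup\{0\}$, or an element of $\Lambda_0\cup\{0\}$.

The *crossing conditions* are $\lambda=a_T$ and $\lambda=b_T$ for $\lambda\in\Lambda$, and $\lambda_0=0$ for $\lambda_0\in\Lambda_0$. A condition is *nearly met* if it holds to within $\varepsilon$.

Let $\mathcal E$ be the set of positive ratios between proportional elements of $\Lambda$, including the ratio one. For $a/b\notin\mathcal E$, the hyperplane $\lambda=a$ differs from the limiting hyperplane of every other condition. The probability that $\lambda=a_T$ and a second condition are both nearly met is therefore $O(\varepsilon^2)=o(T)$. Indeed, linearly independent forms have a bounded joint density, and for proportional forms the event is empty at small $T$.

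The samples with some $|\Delta_i|\le T^2$ have probability $O(T^2)$. Since $0\le\mu,\psi\le1$, both sets of samples may be dropped from (10).

*(iii) Away from the crossings.* Suppose that no condition $\lambda=a_T$ is nearly met. A forest whose number of roots differs from that of a minimiser of $U_f$ then has an exponent larger by at least $\varepsilon$, so its relative weight is negligible. Changing $\tau$ into $u\tau$ multiplies all the remaining weights by a common factor. Hence $\psi(u\tau)-\psi(\tau)$ is negligible.

*(iv) Near one crossing.* It remains to treat each slab $|\lambda-a_T|\le\varepsilon$. Write $J=\lambda(J)\,e+\xi$, where $\xi\in\ker\lambda$ and $e$ is the normal to $\ker\lambda$ with $\lambda(e)=1$. The variable $\lambda(J)$ is independent of $\xi$ and has a Gaussian density $\varphi_\lambda$. Put $y=\beta(a_T-\lambda(J))$.

Outside a set of $\xi$ of probability $O(\varepsilon)$, no other condition is nearly met anywhere on the segment $|y|\le\beta\varepsilon$. The excluded part of the slab has probability $O(\varepsilon^2)$ and is dropped.

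Along a retained segment the dominant forests of $\mu$ do not change, and they share the same $V_f$ and $k(f)$. Thus $\mu$ equals a constant $\mu^0(\xi)$ up to a negligible error.

Group the forests of $\psi$ into classes having the same linear form $V_f+k(f)\lambda$. Exponents from different classes differ by at least $\varepsilon$ and never cross on the segment. A single class therefore dominates throughout. Up to a negligible error,

$$\psi(u\tau)=g(y+\ln u),\qquad
g(y)=\frac{\sum'_fc_f^0\,e^{-k(f)y}}{\sum_fc_f^0\,e^{-k(f)y}}.\tag{12}$$

The sums run over the dominant class, and the prime selects the forests of the numerator of (9). The function $g$ belongs to a finite list of bounded rational functions of $e^y$, so it approaches its limits $g(\pm\infty)$ exponentially fast.

Up to $o(1)$, the slab contributes to the left side of (10) the average over $\xi$ of

$$\mu^0\int_{|y|\le\beta\varepsilon}\varphi_\lambda(a_T-Ty)\,\big(g(y+\ln u)-g(y)\big)\,dy .$$

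For almost every $\xi$, both $\mu^0$ and $g$ are independent of $T$ once $T$ is small. The integral of $g(y+v)-g(y)$ over the real line is $v\,(g(\infty)-g(-\infty))$. Dominated convergence then gives (10), with

$$c(a,b)=\sum_{\lambda\in\Lambda}\varphi_\lambda(a)\,
\big[\mu^0\,\big(g(\infty)-g(-\infty)\big)\big]_{\lambda(J)=a}.\tag{13}$$

The subscript denotes the average over $\xi$ at $J=ae+\xi$. ∎

### From generating functions to histograms

We now prove Theorem 1. Take $\mu_z(t)=\mathbb P(Z_{\zeta_t}=z)$ and $\psi_z(\tau)=\mathbb E_z\,e^{-R_0/\tau}$. The latter is the probability that the chain absorbed at the flagged states has been absorbed by time $\zeta_\tau$. Both quantities are finite linear combinations of probabilities (9). Writing $R=R_{\zeta_t}$ and summing (10) over $z$, we obtain

$$\beta\,\big[\mathbb E\big(e^{-R/(u\tau)}-e^{-R/\tau}\big)\big]\longrightarrow\rho(a,b)\ln u.\tag{14}$$

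To identify $\rho$, fix a generic $J$. By (11), $\psi_z(e^{\beta a})$ tends to a step function of $a$. Its jumps are located at the points $a=\lambda(J)$ and have sizes $g(\infty)-g(-\infty)\ge0$. This step function is the distribution function of the limit $D$ of $T\ln R_0$. Equation (13) thus says that $\rho$ is the density of $D$ when $J$ is random and $z$ is drawn from $\mu^0$.

We use the continuity theorem for Laplace transforms [20]. If the transforms of positive measures on $[0,\infty)$ converge for all $v>0$ to the transform of a measure, then the masses of $[0,s]$ converge at each continuity point $s$ of the limit.

Let $\mathsf P_T$ be $\beta$ times the sample-averaged law of $R/\tau$. By (14), the transform of $(e^{-s}-e^{-2s})\,\mathsf P_T(ds)$ tends to $\rho\ln\frac{2+v}{1+v}$. This is the transform of $\rho\,(e^{-s}-e^{-2s})\,ds/s$. Hence $\mathsf P_T(ds)\to\rho\,ds/s$ on compact intervals of $(0,\infty)$, that is,

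$$\beta\,\big[\mathbb P(\tau<R_{\zeta_t}\le u\tau)\big]\longrightarrow\rho\ln u.\tag{15}$$

Replacing $t$ by $t/v$ does not change $b$. Equation (15) therefore gives

$$\frac\beta t\sum_je^{-vj/t}\,\big[\mathbb P(\tau<R_j\le u\tau)\big]\longrightarrow\frac{\rho\ln u}{v}$$

for every $v>0$. The continuity theorem yields (6).

For (7), note that $R_i=j$ exactly when there is a $k$ with $t_k=i+j$ and $\tau_k>j$. Summing over $i$ with the weights of $\zeta_t$ gives

$$\big[\mathbb P(R_{\zeta_t}=j)\big]=(1-e^{-1/t})\,e^{j/t}\,G(j),\qquad
G(j)=\Big[\mathbb E\sum_{k\ge1}e^{-t_k/t}\,\mathbf 1_{\tau_k>j}\Big].\tag{16}$$

If $a<b$, then $e^{j/t}\to1$ for $j$ of order $\tau$. We apply (15) to the intervals $(\tau,u\tau]$ and $(\tau/u,\tau]$. Since $G$ is non-increasing, all limit points of $\beta\tau G(\tau)/t$ lie between $\rho\ln u/(u-1)$ and $\rho\,u\ln u/(u-1)$. Letting $u\to1$ shows that $\beta\tau G(\tau)/t\to\rho$.

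Finally, $G(\tau)$ is the Laplace transform, at $1/t$, of the non-decreasing function $n(\tau,\cdot)$. Replacing $t$ by $t/v$ and using the continuity theorem once more proves (7). ∎

The proof also shows where the power law comes from. In a single sample $D$ takes finitely many values, and there is no power law. The pooled histogram near $\tau$ is produced by the fraction $O(T)$ of samples that have a barrier within $O(T)$ of $T\ln\tau$.

### Distribution of barriers

For a local minimum $m$, let $\Delta(m)=\min_i\Delta_i(m)$. Let $d(m)$ be the least height above $H(m)$ that a path from $m$ to another local minimum must reach. We put $d(m)=\infty$ if there is no other minimum.

**Theorem 2.** *For rule P with any $\delta$, and for rule M, $\rho(a,b)>0$ for all $a,b>0$ with $a/b\notin\mathcal E$. It is the density of $\Delta(m)$ for rule P and of $d(m)$ for rule M, where $m$ is the minimum occupied at time $\zeta_t$ in the limit (5).*

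*Proof.* Fix $J$ in a chamber. Below, $c_0>0$ and $K$ are constants that do not depend on $T$.

Call a state *settled* if its configuration is a local minimum that is also the last one recorded, the flag is off and, for rule P, the configuration has already persisted for $\delta$ steps. From any state, a descent followed by rejections leads to a settled state within $K$ steps, with probability at least $c_0$. The probability per step of leaving a settled state vanishes with $T$. Hence $\mu^0$ is carried by settled states.

Start from a settled state at $m$, and let $B$ be $\Delta(m)$ for rule P and $d(m)$ for rule M. We first claim that $\mathbb P(R_0\le j)\le Kje^{-\beta B}$.

For rule P, a flag requires a spin flip, which has probability at most $e^{-\beta\Delta(m)}$ per step. For rule M, it requires a visit to some $S$ with $H(S)\ge H(m)+d(m)$. By detailed balance, the probability of being at $S$ at any given time is at most $e^{-\beta(H(S)-H(m))}$.

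Conversely, from any state in which $m$ is the last recorded configuration, a flag occurs within $K$ steps with probability at least $c_0e^{-\beta B}$. Indeed, a descent leads either to another minimum, which can then be recorded, or to $m$. From $m$ we proceed as follows.

* For rule P, flip the cheapest spin. If the new configuration has a higher neighbour, it persists for $\delta$ steps with probability at least $(2N)^{-\delta}$ at small $T$. Otherwise one more flip leads, with probability $1-1/N$, to a configuration other than $m$ that does have a higher neighbour.
* For rule M, take an optimal path to another minimum. Let $S$ be its last vertex from which a downhill path leads to $m$. The next vertex lies below $S$, since otherwise it too would lead down to $m$. It therefore descends to another minimum. Climbing monotonically from $m$ to $S$ and then descending has probability at least $c_0e^{-\beta(H(S)-H(m))}\ge c_0e^{-\beta d(m)}$.

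The two bounds give $T\ln R_0\to B$ in probability, which identifies $\rho$.

To prove positivity, observe that the run starts at a ground state $m^*$ with probability at least $2^{-N}$. By the detailed balance bound, it is then at a ground state at time $\zeta_t$ with probability tending to one. Ground states that are degenerate throughout a chamber are related by a symmetry of $H$ and have the same $B$.

If $B(m^*)$ is finite on an open set of couplings, it coincides with one positive form $\lambda\in\Lambda$ on an open cone. This cone meets the hyperplane $\lambda=a$ for every $a>0$. The corresponding term of (13) is positive, and no term is negative.

It only remains to exhibit an open set of samples with two local minima. Set a coupling to one if its indices include both or neither of the sites 1 and 2, and to zero otherwise. The all-plus configuration and its image under the reversal of these two spins are strict local minima. They remain so under small changes of $J$. ∎

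### Traps without returns

The next result confirms that returns are responsible for $x=1$.

**Theorem 3.** *For rule F, in the limit (5) with $a/b$ outside a finite set, and for every $u>1$,*

$$\big[\mathbb E\,\#\{k\ge1:\ t_k\le t,\ \tau<\tau_{k+1}\le u\tau\}\big]=T\rho_F(a,b)\ln u+o(T),\tag{17}$$

*with $\rho_F(a,b)>0$.*

*Proof.* Each flagged state $z$ is visited at most once. Let $\mu_z$ be the probability that it is reached by time $\zeta_t$, which is of the form (9) with $z$ absorbing. Let $\psi_z(\tau)=\mathbb E\,e^{-R_0/\tau}$ for the chain started from $z$ with its flag switched off. The Markov property gives

$$\mathbb E\sum_{k\ge1}e^{-t_k/t}\,e^{-\tau_{k+1}/\tau}=\sum_z\mu_z\,\psi_z(\tau).$$

The Lemma and the argument leading to (15) yield (17) with the weight $e^{-t_k/t}$ in place of the condition $t_k\le t$. The limit is unchanged under $t\to t/v$, so the continuity theorem allows us to impose the sharp condition.

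A run that starts at $m^*$ has a first trap with $T\ln\tau_2\to d(m^*)$. Positivity then follows as in Theorem 2. ∎

The density of trapping times is now $\tau^{-1}$ at leading order. Between two scales, its exponent is

$$x=-T\,\frac{\ln\rho_F(a_2,b)-\ln\rho_F(a_1,b)}{a_2-a_1}+o(T).$$

This has the form (2), with $1/T_c$ replaced by the logarithmic decay rate of a barrier density.

### Self correlation function

Equation (6) is a logarithmic decay of the ageing function, for delays both much shorter and much longer than the age.

The Lemma applies equally to the trap correlation of Ref. [1]. Let $C_{\rm trap}(\tau,t)$ be the mean overlap between the configurations last recorded at times $\zeta_t$ and $\zeta_t+\zeta'_\tau$, with independent clocks. The overlap is set to zero if nothing has yet been recorded. This quantity is a finite linear combination of averaged products $\mu(t)\psi(\tau)$. For $a/b$ outside a finite set, therefore,

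$$C_{\rm trap}(u\tau,t)-C_{\rm trap}(\tau,t)=-TA(a,b)\ln u+o(T),\tag{18}$$

where $-A$ is the corresponding combination of the coefficients (13). For $a>b$ this is the functional form fitted at long delays in Ref. [1]. We do not determine the sign of $A$.

### Arbitrary size and temperature

The errors in Theorem 1 are not uniform in $N$. In equilibrium we can go beyond the limit (5) and control the exponent at every $N$ and $T$.

Let $\mathcal A$ be a set of at least two configurations that depends only on the chamber. The main example is the set of local minima, supplemented by the first excited configuration in samples that have a single minimum. Let each step last an exponential time of mean one, and let the clock run only while the system is in $\mathcal A$.

This is the trace of the dynamics on $\mathcal A$ [21]. Its stationary weights are $w_m\propto e^{-\beta H(m)}$. The stay at $m$, until another element of $\mathcal A$ is reached, is exponentially distributed. Its rate is given by the Dirichlet principle,

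$$r_m=\min_h\sum_ec_e\,(\nabla_eh)^2,\qquad
c_e=\frac1N\,e^{-\beta(\max_eH-H(m))}.\tag{19}$$

Here $e$ runs over the edges of the hypercube, $h(m)=1$, and $h=0$ on the rest of $\mathcal A$.

The number of stays longer than $\tau$ per unit time, and the local exponent, are

$$\nu(\tau)=\Big[\sum_{m\in\mathcal A}w_m\,r_m\,e^{-r_m\tau}\Big],\qquad
x(\tau)=-\frac{d\ln\nu}{d\ln\tau}.\tag{20}$$

With $\ell=\ln\tau$, the function $\gamma(\ell)=\tau\nu(\tau)$ is the probability density of the logarithm of the residual stay at a random instant. It weights each time scale by the time that the system spends on it.

**Theorem 4.** *For all $N$ and $T$,*

$$\int\big|x(e^\ell)-1\big|\;|\ell|\;\gamma(\ell)\,d\ell\;\le\;\sqrt{2M}+3N.\tag{21}$$

*Suppose that $\mathcal A$ contains the ground states, $p$ is fixed, $N\to\infty$ and $TN^{1+p/2}\to0$. Then $x\to1$ in probability with respect to $\gamma$.*

*Proof.* The idea is that a dilation of the couplings leaves $\mathcal A$ unchanged and acts almost as a dilation of $\ln r_m$. We denote by a dot the derivative $J\cdot\nabla_J$.

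Let $h$ be the minimiser in (19). The numbers $\pi_e=c_e(\nabla_eh)^2/r_m$ sum to one. Since $\dot c_e=c_e\ln(Nc_e)$ and the energy is stationary at $h$,

$$\frac{\dot r_m}{r_m}=\sum_e\pi_e\ln(Nc_e),\qquad
\ln c_e=\ln r_m+\ln\pi_e-2\ln|\nabla_eh|,$$

where only edges with $\pi_e>0$ are kept.

The current $c_e|\nabla_eh|$ through an edge cannot exceed the total current $r_m$. Indeed, the edge belongs to a level cut of $h$, across which all currents flow in the same direction. Thus $\pi_e\le|\nabla_eh|\le1$, which implies $|\ln c_e-\ln r_m|\le-\ln\pi_e$. The entropy of $\pi$ is at most the logarithm of the number $N2^{N-1}$ of edges. Hence

$$\frac{\dot r_m}{r_m}=\ln r_m+\theta_m,\qquad
|\theta_m|\le\ln\big(N^22^{N-1}\big)\le\tfrac32N.\tag{22}$$

Similarly, $\dot w_m=w_m(\ln w_m+\mathcal S)$, where $\mathcal S\le N\ln2$ is the entropy of the weights. It follows that $\sum_m|\dot w_m|\le2N\ln2$.

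Put $Q(v)=\exp(v-e^v)$, $v_m=\ell+\ln r_m$ and $F=\sum_mw_mQ(v_m)$, so that $\gamma=[F]$. Differentiating $F$ and using (22), we find

$$\ell\,\partial_\ell F=-\dot F+\sum_m\dot w_m\,Q(v_m)+\sum_mw_m\,(v_m+\theta_m)\,Q'(v_m).\tag{23}$$

The function $F$ is bounded, and it is smooth along almost every ray in coupling space. Integration by parts in the radial variable gives $[\dot F]=[(\chi-M)F]$. Here $\chi=|J|^2/\sigma_J^2$ has mean $M$ and variance $2M$.

We average (23), take absolute values and integrate over $\ell$. Using $\int Q=\int|vQ'|=1$ and $\int|Q'|=2/e$, we obtain

$$\int|\ell\,\gamma'(\ell)|\,d\ell\le\sqrt{2M}+2N\ln2+1+\frac{3N}e\le\sqrt{2M}+3N .$$

Since $x-1=-\gamma'/\gamma$, this is (21).

For the second statement we need a bound on the gap above the ground state. Write $S_I=\prod_{i\in I}S_i$, and call two configurations equivalent if all their $p$-spin products $S_I$ agree.

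Inequivalent configurations disagree on a fraction at least $1/N$ of these products. To see this, choose at most $N$ sets $I$ that generate all the others modulo two. Every relabelling of the sites maps them to another generating family, which must contain a product on which the two configurations disagree. Averaging over relabellings gives the claim.

Suppose that $S$ is a ground state, and add $\eta S_I/M$ to each coupling $J_I$. Then $S$ lies at least $2\eta/N$ below every inequivalent configuration. We sum the Gaussian shift formula over the equivalence classes of $S$, whose shifted events are disjoint:

$$\mathrm{Prob}\big({\rm gap}\ge2\eta/N\big)\ \ge\ \Big[\exp\Big(-\frac{\eta\,|H_{\min}|+\eta^2/2}{M\sigma_J^2}\Big)\Big].\tag{24}$$

Now $M\sigma_J^2\simeq N/2$, and $[\,|H_{\min}|\,]\le(2M\sigma_J^2N\ln2)^{1/2}$ by the standard bound on Gaussian maxima. The gap therefore exceeds $\Gamma\le1$ with probability $1-O(N\Gamma)$.

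Let $\omega=TN^{1+p/2}$ and $\Gamma=\omega^{1/2}/N$, so that $\beta\Gamma=\omega^{-1/2}N^{p/2}$. With probability tending to one, the ground states carry a total weight of at least $1-2^Ne^{-\beta\Gamma}$ and have $r_m\le e^{-\beta\Gamma}$. Thus the $\gamma$-weight of $\ell<\beta\Gamma/2$ tends to zero. By (21), the integral of $|x-1|\,\gamma$ over $\ell\ge\beta\Gamma/2$ is $O(\omega^{1/2})$, and the claim follows. ∎

For $p=3$, the equilibrium law $x=1$ thus holds at arbitrarily large sizes when $T\ll N^{-5/2}$.

### Comparison with the simulations

This subsection is an interpretation and not a theorem. We have not evaluated $\rho$ for $N=20$, and we take the published histograms to be pooled over samples as in (3).

Equation (8) predicts exponents near one. They should lie below one where the barrier density increases with $a$, and above one where it decreases. The latter must eventually happen, since (13) bounds $\rho$ by a finite sum of Gaussian densities.

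In a fixed window of $\tau$, raising $T$ moves $a=T\ln\tau$ to larger barriers. The values $0.91$, $1.13$ and $1.33$ of Ref. [1] are consistent with a window that passes through the maximum of $\rho$. On this reading, an exponent larger than one need not signal the end of ageing.

In Ref. [2], a stricter overlap constraint produced larger typical barriers. This would move the window to the rising side of $\rho$ and lower $x$, as was observed there.

## Conclusions

We have derived the low temperature distribution of trapping times of the Ising $p$-spin model with its actual Metropolis dynamics, for all $p\ge3$ and at finite size. With traps defined by persistent configurations or by local minima, the sample-averaged density decays as $\tau^{-2}$. Its amplitude is a barrier density, which also fixes the first correction to the exponent and the slope of the logarithmic ageing function.

An algebraic histogram is therefore not, by itself, evidence of trap model dynamics in a small system. An exponent proportional to $T$ appears once returns are discarded, a prescription that is simple to implement in a simulation.

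Theorems 1 to 3 are limits at fixed $N$. They exclude finitely many ratios $a/b$, among them $a=b$, so the scaling function for delays comparable to the age is not obtained. Theorem 4 is uniform in $N$ but assumes equilibrium. A natural next step is to extend it to the ageing regime and to temperatures of order one. This would locate the crossover between $x=1$ and the trap model behaviour expected when $N\to\infty$ is taken first.
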